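\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumitem}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}{Question}

\newcommand{\Cgf}{{\sf C}}
\newcommand{\cC}{\mathcal C}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P^1}
\setlist[enumerate]{label={\rm(\roman*)}}

\begin{document}
\title[Three-quadrant walks with arbitrary steps]{Classification of D-finite three-quadrant walks with arbitrary steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider walks that avoid a quadrant and take weighted steps from an arbitrary finite subset of $\Z^2$. For small steps, Elvey Price showed that the generating function $\Cgf(x,y;t)$ is D-finite in $x$ exactly when the group of the walk is finite. We give the corresponding criterion for steps of any size, for every non-singular model whose critical kernel has no repeated factor. The series is D-finite in $x$ for all starting points if and only if the orbit is finite and the model belongs to one of three families: small backward steps, small forward steps, or a mixed family that satisfies a multiplicative decoupling condition. In the first two families we prove D-finiteness in all three variables. The third contains a model that is D-finite in $x$ and $y$ but not in $t$. Thus for large steps the nature of the series can depend on the variable, and it can differ from the nature in the quadrant.
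\end{abstract}

\maketitle

\section{Introduction}
Since the work of Bousquet-M\'elou and Mishna \cite{BMM}, a central aim in the enumeration of walks in cones has been to decide which models have a D-finite generating function. The existing classifications assume that the steps are \emph{small}, that is, contained in $\{-1,0,1\}^2$. In this article we drop that assumption for the three-quadrant cone
\[\cC=\{(i,j)\in\Z^2:i>0\text{ or }j>0\}.\]
We study the series
\[\Cgf(x,y;t)=\sum_{n\ge0}\sum_{(i,j)\in\cC}c(i,j;n)x^iy^jt^n,\]
where $c(i,j;n)$ is the weighted number of $n$-step walks from a fixed point $(p,q)$ to $(i,j)$ with all vertices in $\cC$. Large steps arise as soon as one changes the cone. Indeed, walks avoiding any closed convex rational wedge become walks in $\cC$ under a linear map, and this map usually enlarges the steps.

For small steps, the functional equation of the model has one unknown series for each side of the cone, and its kernel defines an elliptic curve. For large steps there are several unknown series on each side, the curve can have any genus, and no general solution is available. We do not solve the equation. Instead we continue one function along a few loops, on which non-convexity of the cone lets us compute its monodromy exactly. If the steps are large both upwards and downwards, these loops produce multiplication by a non-constant cross-ratio, which a D-finite function cannot allow. In the remaining cases we show that the two sides of the cone must share a differential operator, and we deduce the classification from this.

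\subsection{Past research on the three-quadrant cone and on large steps}
Small-step walks in $\cC$ were first counted by Bousquet-M\'elou \cite{BM16}, and further models were treated in \cite{BM23,BW,Budd,DT,Mus,RT}. Dreyfus and Trotignon \cite{DT} conjectured that each model has the same nature in $\cC$ as in the quadrant. Elvey Price \cite{EP} proved this with respect to $x$ and $y$, and asked whether the nature with respect to $t$ is always the same as well \cite[Question 1]{EP}. For small steps in the quadrant, D-finiteness is known not to depend on the variable \cite{DER,Har}.

Work on large steps has concentrated on the quadrant. Bousquet-M\'elou and Petkov\v sek \cite{BP} gave a non-D-finite example, and Fayolle and Raschel \cite{FR} discussed the obstacles to an analytic approach. Bostan, Bousquet-M\'elou and Melczer \cite{BBM} replaced the group of the walk by an \emph{orbit}, solved many models with finite orbit, and settled most unweighted models with steps in $\{-2,-1,0,1\}^2$. Bonnet and Hardouin \cite{BH} developed a Galois theory of the orbit. We know of no published classification for arbitrary steps in either cone.

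\subsection{Main results}
We fix a finite set $S\subset\Z^2$, weights $w_{ij}>0$ for $(i,j)\in S$, and a starting point $(p,q)\neq(0,0)$ with $p,q\ge0$. We write
\[P(x,y)=\sum_{(i,j)\in S}w_{ij}x^iy^j,\qquad K(x,y;t)=1-tP(x,y).\]
We assume that $S$ is \emph{non-singular}, meaning that it has steps strictly on both sides of every line through the origin. After rescaling the axes, we may also assume that the first coordinates of the steps have greatest common divisor $1$, and likewise the second.

Let $t_c=1/\min_{x,y>0}P(x,y)$. We call the model \emph{non-degenerate} if $K(x,y;t_c)$ has no repeated factor. This is weaker than the irreducibility usually assumed for random walks \cite{FIM}.

Let $m_+,m_-,n_+,n_-$ be the largest distances that a step moves up, down, right and left, respectively.
\begin{Definition}
The model has \emph{small backward steps} if $m_-=n_-=1$, and \emph{small forward steps} if $m_+=n_+=1$. It is \emph{mixed} if neither holds but $m_-=n_+=1$ or $m_+=n_-=1$. In all three cases we call it \emph{skip-free}.
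\end{Definition}

The \emph{orbit} is the set of pairs of algebraic functions obtained from $(x,y)$ by repeatedly changing one coordinate without changing the value of $P$. We say that a non-zero rational function $g$ on the curve $K=0$, for generic $t$, \emph{splits} if $g^N=X(x)Y(y)$ on this curve for some $N\ge1$ and some rational functions $X,Y$.

As in \cite{EP}, \emph{D-finite in $x$} refers to a linear differential equation in $x$ whose coefficients are polynomial in $x$ but not necessarily in $t$. Precisely, we take them in $\C((t))[x,y]$, and similarly for $y$. \emph{D-finite in $t$} refers to coefficients in $\C[x,y,t]$. A series is \emph{holonomic} if it satisfies an equation with coefficients in $\C[x,y,t]$ in each variable. Our main results are the following.
\begin{itemize}
\item Theorem \ref{thm:main}: for a non-degenerate model, $\Cgf$ is D-finite in $x$ for every starting point $\iff$ the orbit is finite and one of the following holds:
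\begin{itemize}
\item the model has small backward steps,
\item the model has small forward steps,
\item the model is mixed and $xP_x$ splits.
\end{itemize}
\item Theorem \ref{thm:holo}: in the first two cases, $\Cgf$ is holonomic.
\item Theorem \ref{thm:ex}: in the third case, $\Cgf$ need not be D-finite in $t$.
\end{itemize}
Table \ref{tab} gives examples. They show that the Dreyfus--Trotignon principle fails for large steps, and that the large-step version of \cite[Question 1]{EP} has a negative answer.

\begin{table}[ht]
\begin{tabular}{|l|l|l|}
\hline
$P(x,y)$&Type&Nature of $\Cgf$\\ \hline
$x^2+x^{-1}+y^2+y^{-1}$&small backward&holonomic\\
$(1+x)^3x^{-2}+(1+y)^5y^{-1}$&mixed, split&D-finite in $x$, not in $t$\\
$xy^{-1}+x^{-2}+x^{-1}y+y^2$&mixed, not split&not D-finite in $x$\\
$x+x^{-1}+y^2+y+y^{-1}+y^{-2}$&not skip-free&not D-finite in $x$\\ \hline
\end{tabular}
\medskip
\caption{Four models, with walks starting at $(1,0)$. Each has a finite orbit and is holonomic in the quadrant \cite{BBM,BFR}.}\label{tab}
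\end{table}

Non-degeneracy is used only for models that are not skip-free. When the criterion fails, we show that no starting point gives a D-finite series, except that for mixed models with infinite orbit we cannot rule out finitely many starting points. We do not determine the nature in $t$ of every mixed model.

Sections \ref{sec:curve} and \ref{sec:eq} describe the kernel curve and the functional equations. Section \ref{sec:x} proves the classification and Section \ref{sec:t} treats the variable $t$. Appendix \ref{app} contains a criterion for finiteness of the orbit.

\section{The kernel curve}\label{sec:curve}
Replacing $P$ by $P(ax,by)/P(a,b)$ with $a,b>0$ only rescales $\Cgf$ and its variables. We therefore assume that $P(1,1)=1$, and we remain free to choose $(a,b)$. Let $E=E_t$ be the smooth compact model of the curve $K=0$. Each statement about roots in $y$ below has a counterpart for roots in $x$.

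\begin{Lemma}\label{lem:roots}\
\begin{enumerate}
\item For $0<|t|<1$ and $|x|=1$, the kernel has $m_-$ \emph{small} roots, with $|y|<1$, and $m_+$ \emph{large} roots, with $|y|>1$. Roots at $0$ and $\infty$ are counted.
\item For $0<t<1$ and $x=1$ there are two positive roots $a_0<1<b_0$. As $x$ moves along the real axis, they merge at points $x_-<1$ and $x_+>1$. A small loop around either point exchanges them.
\item For $x=1$, a loop $\theta$ in which $t$ approaches $0$, circles it once and returns permutes the small roots cyclically and the large roots cyclically.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (i) is Rouch\'e's theorem. Part (ii) holds because $P(e^\xi,e^\eta)$ is strictly convex and tends to infinity, so the positive part of $E$ is a strictly convex oval around the origin in the coordinates $(\xi,\eta)$. For (iii), as $t\to0$ the small roots satisfy $y^{m_-}\sim ct$ and the large roots satisfy $y^{-m_+}\sim c't$, with $c,c'>0$.
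\end{proof}

Let $k_0\subset\C$ be the algebraic closure of the field generated by the weights. We call $t$ \emph{generic} if $t\notin k_0$. Any two generic values are conjugate under $\mathrm{Aut}(\C/k_0)$, so algebraic properties of $E$, such as splitting, are the same for all of them.

\begin{Lemma}\label{lem:conn}
Assume that $\min(m_-,m_+)=1$, and choose $(a,b)$ so that the coefficients of $y^{-m_-}$ and $y^{m_+}$ in $P$ have no zero on $|x|=1$. For small $t>0$, the parts of $E$ where $|x|\le1$ and where $|x|\ge1$ are both connected. Moreover, the Galois group of $K$ over $k_0(x,t)$ is $2$-transitive on the roots.
\end{Lemma}
\begin{proof}
When $t$ describes a small circle, the branch points of $x:E\to\PP$ meet neither each other nor the circle $|x|=1$. Hence $\theta$ normalises the monodromy group of each of the two discs, and so permutes its orbits. By Lemma \ref{lem:roots}(ii), $a_0$ and $b_0$ lie in one orbit. As $\theta$ fixes one of them, it preserves this orbit, which therefore contains all the roots.

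The Galois group is transitive because $K$ is linear in $t$, hence irreducible. It contains $\theta$, which fixes one root and permutes the others cyclically.
\end{proof}

In particular, $E$ is irreducible for a skip-free model and generic $t$. The orbit is then finite if and only if there is a non-constant \emph{invariant} $\lambda\in\C(x)\cap\C(y)\subset\C(E)$, see \cite{BH}. Indeed, symmetric functions of a finite orbit provide an invariant defined over $k_0(t)$, and conversely an invariant is constant on the orbit. Note that
\begin{equation}\label{eq:dxdy}
\frac{dx}{dy}=-\frac xy\cdot\frac{yP_y}{xP_x}.
\end{equation}
If the orbit is finite, differentiating $\lambda$ shows that $dx/dy$ splits. In that case $xP_x$ splits if and only if $yP_y$ does.

\section{Functional equations for walks with arbitrary steps}\label{sec:eq}
\subsection{Equations between formal series}
Let $D$ count the walks stopped on first leaving $\cC$. These end at points $(i,j)$ with $i,j\le0$ and either $j>-m_-$ or $i>-n_-$. Let $B$ be the part of $D$ with $j>-m_-$, and let $A$ be the rest. Then
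\begin{equation}\label{eq:main}
K\Cgf=x^py^q-A-B,\qquad B=\sum_{0\le j<m_-}y^{-j}B_j(x),\qquad A=\sum_{0\le i<n_-}x^{-i}A_i(y),
\end{equation}
with $B_j\in\mathbb R[1/x][[t]]$ and $A_i\in\mathbb R[1/y][[t]]$.

We now cut the cone, following the idea of \cite[Section 3]{EP}. Let $\Cgf_\uparrow$, $\Cgf_\downarrow$, $\Cgf_\rightarrow$ and $\Cgf_\leftarrow$ be the parts of $\Cgf$ with $j>0$, $j\le0$, $i>0$ and $i\le0$, and let $\Cgf_+$ be the part with $i,j>0$. Define
\begin{equation}\label{eq:phi}
\begin{aligned}
\varphi&=K\Cgf_\uparrow+B=x^py^q-A-K\Cgf_\downarrow,\\
\psi&=K\Cgf_\rightarrow+A=x^py^q-B-K\Cgf_\leftarrow.
\end{aligned}
\end{equation}
Comparing its two expressions shows that $\varphi$ is a Laurent polynomial in $y$ in which the exponents of $x$ are bounded below. The symmetric statement holds for $\psi$. Also, $\varphi+\psi=x^py^q+K\Cgf_+$.

\subsection{Analytic form of the equations}
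For $|t|<1$ all these series converge near the torus $|x|=|y|=1$. Below, a statement on a closed region of $E$ is meant to hold in a neighbourhood of that region.

\begin{Proposition}\label{prop:eq}
For $0<|t|<1$, the functions $B$, $A$, $\varphi$ and $\psi$ are meromorphic on the regions $|x|\ge1$, $|y|\ge1$, $|x|\le1$ and $|y|\le1$ of $E$, respectively. They satisfy
\begin{equation}\label{eq:three}
\begin{aligned}
\varphi+A&=x^py^q&&\text{for }|x|\le1\le|y|,\\
\varphi+\psi&=x^py^q&&\text{for }|x|,|y|\le1,\\
B+\psi&=x^py^q&&\text{for }|y|\le1\le|x|.
\end{aligned}
\end{equation}
The function $H=A+B-x^py^q$ has no zero in the region $|x|,|y|\ge1$. Over $|x|=1$ we have
\begin{equation}\label{eq:jump}
B-\varphi=0\ \text{ at the small roots},\qquad B-\varphi=H\ \text{ at the large roots}.
\end{equation}
\end{Proposition}
\begin{proof}
The domains of convergence are read from the supports of the series. The series $\Cgf_\downarrow$, $\Cgf_+$ and $\Cgf_\leftarrow$ converge in the three regions of \eqref{eq:three}, respectively, so these equations follow on setting $K=0$. They imply \eqref{eq:jump}. Finally, as in \cite[Section 6.2]{EP}, for $|x|,|y|\ge1$ we have $|A+B|\le1-(1-|t|)\Cgf(1,1;|t|)<1\le|x^py^q|$.
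\end{proof}

Let $V_x$ denote the combinations of $1,y^{-1},\dots,y^{1-m_-}$ whose coefficients are functions of $x$, and define $V_y$ symmetrically. Thus $B\in V_x$ and $A\in V_y$. An element of $V_x$ is determined by its values at $m_-$ distinct roots. If $m_+=1$, then
\begin{equation}\label{eq:trace}
f\in V_x\iff\sum_{y:\,K(x,y)=0}\frac{f(x,y)}{yP_y(x,y)}=0.
\end{equation}
The forward implication is the residue theorem for $f\,dy/(yK)$, and both spaces have dimension $m_-$.

We will also need values of $t$ outside the unit disc. Let $\mathcal U$ be the connected component of $0$ in the set of $t$ for which $K$ has no zero on the torus. The next proof is of a kind familiar for quarter-plane Toeplitz operators \cite{DH}.

\begin{Lemma}\label{lem:cont}
As a function of $t$ with values in $\ell^1(\cC)$, the series $\Cgf$ extends meromorphically to $\mathcal U$.
\end{Lemma}
\begin{proof}
For $t\in\mathcal U$, the function $\log K$ is analytic near the torus. Separating its terms with $j>0$ from the others gives $K=K_+K_-$. The operator $J_\uparrow=K_+^{-1}\mathbf 1_{j>0}K_-^{-1}$ inverts $\mathbf 1_{j>0}K$ on the half-plane $j>0$, and its entries decay exponentially with distance. Define $J_\rightarrow$ similarly, and put $J=J_\uparrow\mathbf 1_{j\ge i}+J_\rightarrow\mathbf 1_{j<i}$ on $\ell^1(\cC)$.

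Then $\mathbf 1_{\cC}KJ=1+Z$, where $Z$ only connects the sector $j\ge i$ of $\cC$ to the strip $\{i>0,\,-m_-<j\le0\}$, and the other sector to the symmetric strip. The distance between such points $z,z'$ grows linearly in $|z|+|z'|$, so $Z$ is compact. It is analytic in $t$ and vanishes at $t=0$. By the analytic Fredholm theorem, $\Cgf=J(1+Z)^{-1}x^py^q$ is meromorphic on $\mathcal U$.
\end{proof}

The following is a version of \cite[Lemma 6.4]{EP}.

\begin{Lemma}\label{lem:fixed}
The series $\Cgf$ is D-finite in $x$ if and only if the functions $B_j$ are D-finite for all $t\in(0,1)$, or equivalently for uncountably many such $t$. In that case each $B_j$ satisfies an equation whose coefficients are polynomials in $x$ and in the series $[x^{-i}]B_j$.
\end{Lemma}
\begin{proof}
Since $A$ is a Laurent polynomial in $x$, equation \eqref{eq:main} shows that $\Cgf$ is D-finite in $x$ if and only if $B$ is. By specialising $y$, this holds if and only if every $B_j$ is. For given $N$, a linear relation between the $x^k\partial_x^lB_j$ with $k,l\le N$ exists exactly when the maximal minors of their coefficient matrix vanish. These minors are analytic for $|t|<1$, so they vanish identically if they vanish for uncountably many $t$. The last claim is Cramer's rule.
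\end{proof}

\section{Nature of the series in $x$ and $y$}\label{sec:x}
\begin{Theorem}\label{thm:main}
Assume that the model is non-degenerate or skip-free. The following are equivalent:
\begin{enumerate}
\item $\Cgf$ is D-finite in $x$ for every starting point,
\item $\Cgf$ is D-finite in $y$ for every starting point,
\item $\Cgf$ is D-finite in $x$ for infinitely many starting points,
\item the orbit is finite, and the model has small backward steps, or has small forward steps, or is mixed and $xP_x$ splits.
\end{enumerate}
Unless the model is mixed with an infinite orbit, these hold as soon as $\Cgf$ is D-finite in $x$ for one starting point.
\end{Theorem}
Theorems \ref{thm:wall} and \ref{thm:nec} give (iii)$\implies$(iv) and the final statement. Theorem \ref{thm:suff} gives (iv)$\implies$(i). Condition (iv) is symmetric in $x$ and $y$, so it is also equivalent to (ii).

\subsection{Models that are not skip-free}
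\begin{Theorem}\label{thm:wall}
If the model is non-degenerate and not skip-free, then $\Cgf$ is D-finite in neither $x$ nor $y$.
\end{Theorem}
\begin{proof}
By symmetry we assume that $m_-,m_+\ge2$. Normalise $P$ so that its minimum is at $(1,1)$, so $t_c=1$. The only root of $P(1,y)=1$ on the unit circle is the double root $y=1$. Choose a small polydisc $\Delta$ around $(x,t)=(1,1)$ in which two roots stay close to $1$ and all the others stay away from the unit circle.

We work with germs at a point $(1,t_0)\in\Delta$ with $t_0<1$ close to $1$, chosen outside a countable set. The two roots close to $1$ are $a_0$ and $b_0$. Put $a_i=\theta^ia_0$ and $b_j=\theta^jb_0$, so that $a_1\ne a_0$ and $b_1\ne b_0$. For a large root $b$, write $H(b)$ for the germ $H(x,b;t)$. Then $\theta H(b)=H(\theta b)$.

\smallskip\noindent\textbf{Step 1: a loop in $|x|\le1$.}
Let $\sigma$ be a loop in $\Delta$, with $t=t_0$ and $|x|\le1$, around $x_-$. It exchanges $a_0$ and $b_0$, and permutes the other small roots and the other large roots among themselves. The function $\varphi$ is analytic along $\sigma$. By \eqref{eq:jump}, $B$ is the element of $V_x$ that interpolates $\varphi$ at the small roots. So $\sigma B$ interpolates $\varphi$ at $b_0$ and at the $a_i$ with $i\ne0$, which gives
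\[B-\sigma B=H(b_0)\frac{\Pi_0(y)}{\Pi_0(b_0)},\qquad\text{where }\Pi_k(y)=\prod_{i\ne k}\Big(1-\frac{a_i}y\Big).\]
Hence, for every large root $b\ne b_0$,
\begin{equation}\label{eq:sigma}
\sigma H(b)=H(\sigma b)-H(b_0)\frac{\Pi_0(\sigma b)}{\Pi_0(b_0)}.
\end{equation}

\smallskip\noindent\textbf{Step 2: a loop in $|x|\ge1$ with the same permutation.}
The points of the torus where $P=1$ form a finite group of symmetries of $P$. Since the gradient of $P$ vanishes at $(1,1)$, Taylor's formula gives $\Im P=o(1-\Re P)$ as $P\to1$ on the torus. So for every $\varepsilon>0$, the set $\mathcal U$ contains all $t$ close enough to $1$ with $|\arg(1/t-1)|<\pi-\varepsilon$.

The discriminant of $K$ in $y$ does not vanish identically on $x=1$. By non-degeneracy, it does not vanish identically on $t=1$ either. Its zeros in $\Delta$ therefore form finitely many branches $1/t-1\sim c(x-1)^\kappa$ with $c\ne0$ and $\kappa>0$. Let $x_1$ approach $1$ along a general ray in $|x|>1$. Then no branch has limiting argument $\pi$. So for $x_1$ close to $1$, all the zeros on the fibre $x=x_1$ lie in a sector contained in $\mathcal U$.

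By the Zariski--van Kampen theorem, loops in this fibre generate the fundamental group of the complement of the discriminant in $\Delta$. Hence there is a loop $\tau$ in $\Delta$, with $|x|\ge1$ and $t\in\mathcal U$, that permutes the roots exactly as $\sigma$ does. Along $\tau$, the large roots other than $b_0$ stay in $|y|>1$. By Lemma \ref{lem:cont},
\begin{equation}\label{eq:tau}
\tau H(b)=H(\tau b)\qquad\text{for every large root }b\ne b_0.
\end{equation}

\smallskip\noindent\textbf{Step 3: the cross-ratio.}
The operations $o_0=\sigma\tau^{-1}$ and $o_1=\theta o_0\theta^{-1}$ fix every root. By \eqref{eq:sigma} and \eqref{eq:tau},
\begin{equation}\label{eq:o}
(o_0-1)H(b_1)=-\frac{\Pi_0(b_1)}{\Pi_0(b_0)}H(b_0),\qquad(o_1-1)H(b_0)=-\frac{\Pi_1(b_0)}{\Pi_1(b_1)}H(b_1).
\end{equation}
Suppose that $\Cgf$ is D-finite in $x$. Let $\mathcal K$ be the field of meromorphic functions on $\mathcal U$. By Lemmas \ref{lem:cont} and \ref{lem:fixed}, $B(x,b_0)$ and $B(x,a_0)=\varphi(x,a_0)$ are D-finite over $\mathcal K(x)$. So is the continuation $\varphi(x,b_0)$ of the latter, and hence so is $H(b_0)$. If instead $\Cgf$ is D-finite in $y$, the symmetric argument applies to $H$ at the other end of the real arc $\{x,y\ge1\}$ of $E$. Continuing along this arc and changing variable gives the same conclusion.

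Let $L\ne0$ be an operator over $\mathcal K(x)$ that annihilates $H(b_0)$. Its solutions are preserved by $o_0$ and $o_1$. If $\mu$ is a rational function of the roots and $\mu H(b_0)$ is a solution, then \eqref{eq:o} shows that $\chi\mu H(b_0)$ is a solution too, where
\[\chi=\frac{\Pi_1(b_0)\Pi_0(b_1)}{\Pi_1(b_1)\Pi_0(b_0)}=\frac{(b_0-a_0)(b_1-a_1)}{(b_0-a_1)(b_1-a_0)}.\]
So $L$ annihilates $\chi^kH(b_0)$ for all $k\ge0$. At $t=t_0$, the function $\chi$ is non-zero at $x=1$ and tends to $0$ at $x_-$, so it is not constant. As $H(b_0)\ne0$, we have found infinitely many linearly independent solutions, a contradiction.
\end{proof}

\subsection{Necessary conditions for skip-free models}
For a skip-free model we define $u,v\in\C(E)$ by
\[(u,v)=\begin{cases}(1,1)&\text{if }m_-=n_-=1,\\ (yP_y,xP_x)&\text{if }m_+=n_+=1,\\ (1,xP_x)&\text{if }m_-=n_+=1,\\ (yP_y,1)&\text{if }m_+=n_-=1,\end{cases}\]
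using the first case that applies. In this subsection $t>0$ is small and generic, and $P$ is normalised so that Lemma \ref{lem:conn} applies in both variables.

\begin{Proposition}\label{prop:shared}
Assume that $\Cgf$ is D-finite in $x$. There is a space $\mathcal R$ of germs on $E$, containing $H$, such that $\mathcal R/u$ is the solution space of a linear differential operator over $\C(x)$, and $\mathcal R/v$ is the solution space of one over $\C(y)$.
\end{Proposition}
\begin{proof}
The differential operators $M$ over $\C(E)$ with $MB\in\C(E)$ form a non-zero left ideal. Suppose that $MB=\rho\in\C(E)$. By \eqref{eq:jump}, $M\varphi=\rho$ at the small roots, and hence on the whole connected region $|x|\le1$. At the large roots this gives $MH=0$, so $MA\in\C(E)$. By symmetry, $A$ and $B$ define the same ideal.

Let $L$ be a generator, monic in $\partial_x$, and let $\mathcal R$ be its solution space. Then $H\in\mathcal R$. By symmetry it suffices to show that $M=u^{-1}Lu$ has coefficients in $\C(x)$. Write $M=\sum_{j<m_-+m_+}y^jM_j$ with each $M_j$ over $\C(x)$. Then $M_0$ is monic of the same order as $L$. It is therefore enough to prove that $M_0(B/u)\in\C(E)$.

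If $u=1$, then $B$ is a function of $x$. The identity $MB=\rho$ holds at every root over $|x|\ge1$, so we may take the coefficient of $y^0$. This gives $M_0B\in\C(x)$.

If $u=yP_y$, let $\Phi(x)$ be the sum of $\varphi/u$ over all the roots. It is meromorphic for $|x|\le1$. By \eqref{eq:jump} and \eqref{eq:trace},
\begin{equation}\label{eq:Phi}
\Phi(x)=-H/u\quad\text{at the unique large root over }|x|=1.
\end{equation}
So $M\Phi=0$ at this root, hence at every root over $|x|\le1$, and hence $M_0\Phi=0$. By \eqref{eq:jump}, the functions $M_0(B/u)$ and $M_0(\varphi/u)$ now agree at all roots over $|x|=1$. They glue to a meromorphic function on $E$.
\end{proof}

\begin{Lemma}\label{lem:wr}
If a space $\mathcal R$ as in Proposition \ref{prop:shared} has dimension $r$, then the function $g=(u/v)^r(dx/dy)^{r(r-1)/2}$ splits.
\end{Lemma}
\begin{proof}
The function $g$ is the Wronskian of $\mathcal R/v$ in $y$ divided by the Wronskian of $\mathcal R/u$ in $x$. Hence $dg/g=\alpha+\beta$, where $\alpha$ and $\beta$ are rational differential forms in $x$ and in $y$. At a point of $E$ where $x$ and $y$ have ramification indices $e_x$ and $e_y$, this gives
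\[\operatorname{ord}g=e_x\operatorname{res}\alpha+e_y\operatorname{res}\beta.\]
Apply a $\Q$-linear map $\C\to\Q$ that fixes $1$. The residues become rational numbers that still sum to zero on each line. After multiplication by some $N$, they are the orders of rational functions $X(x)$ and $Y(y)$. Then $g^N/(XY)$ is constant.
\end{proof}

\begin{Theorem}\label{thm:nec}
Assume that the model is skip-free and that $\Cgf$ is D-finite in $x$ for one starting point. If the model is not mixed, then the orbit is finite. If it is mixed and the orbit is finite, then $xP_x$ splits. If it is mixed and $\Cgf$ is D-finite in $x$ for infinitely many starting points, then the orbit is finite.
\end{Theorem}
\begin{proof}
For small steps this is \cite[Theorem 6.5]{EP}, since a step $(0,0)$ amounts to a change of the variable $t$. If the model is mixed with finite orbit, then $dx/dy$ splits, so $u/v$ splits by Lemma \ref{lem:wr}, and the second claim follows. For the other two claims, Theorem \ref{thm:app} reduces the problem to showing that $dx/dy$ splits.

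If $(u,v)=(yP_y,xP_x)$, this follows from Lemma \ref{lem:wr} and \eqref{eq:dxdy}. If $u=v=1$, it follows from Lemma \ref{lem:wr} when $r\ge2$. When $r=1$, the form $dH/H$ is rational both in $x$ and in $y$, so we only need $H$ to be non-constant. This holds because $H(b_0)=\varphi(x,a_0)-\varphi(x,b_0)$ tends to $0$ at $x_-$.

In the mixed case, the sum of the spaces $\mathcal R$ for finitely many starting points is again such a space. If these sums have two different dimensions, Lemma \ref{lem:wr} shows that $dx/dy$ splits. Otherwise the functions $H$ for infinitely many $(p,q)$ lie in one finite-dimensional space. On the real arc $\{x,y\ge1\}$ we have $|H+x^py^q|<1$. Divide each $H$ by its maximum modulus on the arc, and pass to a subsequence on which the direction of $(p,q)$ converges. By strict convexity, these functions tend to $0$ at all points but one. This is impossible for unit vectors in a finite-dimensional space of continuous functions.
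\end{proof}

\noindent\textbf{Example:} Consider the tandem model $P=x/y+\sum_{i=0}^kx^{-i}y^{k-i}$ of \cite{BFR}, with $k\ge2$. Put $\xi=1/x$ and $F(z)=z^{k+1}-1/z-z/t$. Then $P-1/t=(F(\xi)-F(y))/(\xi-y)$. So $F(y)$ is an invariant, and $xP_x=-\xi F'(\xi)/(\xi-y)$ on $E$. If $\xi-y$ were split, every cross-ratio of four roots of $F(z)=\lambda$ would be a root of unity. But such a cross-ratio tends to $0$ at a simple critical point of $F$. Hence $\Cgf$ is not D-finite in $x$ for any starting point.

\subsection{The D-finite cases}
\begin{Theorem}\label{thm:suff}
If condition {\rm(iv)} of Theorem \ref{thm:main} holds, then $\Cgf$ is D-finite in $x$ and in $y$.
\end{Theorem}
\begin{proof}
Fix a generic $t\in(0,1)$ and a non-constant invariant $\lambda$. Let $\mathcal F$ be the set of tuples $(\rho,A,B,\varphi,\psi)$ with $\rho\in\C(E)$, $A\in V_y$ and $B\in V_x$, whose entries are meromorphic on the regions of Proposition \ref{prop:eq} and satisfy \eqref{eq:three} with $\rho$ in place of $x^py^q$. This is a vector space over $\C(\lambda)$.

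\smallskip\noindent\textbf{Claim:} $\mathcal F$ has dimension at most $5\deg\lambda$, where the degree is taken on $E$.

Take $f_1,\dots,f_k\in\mathcal F$ with $k>5\deg\lambda$. For $\mu\in\PP$ outside a finite set, let $N(\mu)$ be the set of $c\in\C^k$ such that each entry of $\sum c_if_i$ vanishes at all points of $\lambda^{-1}(\mu)$ in its closed region. There are fewer than $k$ conditions, so $N(\mu)\ne0$.

When $\mu$ moves slightly away from any value $\mu_0$, no new condition appears. Some may disappear, because a fibre of $x$ leaves $|x|=1$ or a fibre of $y$ leaves $|y|=1$. We check that these follow from the remaining ones. If a fibre moves into $|x|<1$, we lose the conditions on $B$. But $B=\varphi=0$ at the small roots, so $B\in V_x$ vanishes on the whole fibre. If it moves into $|x|>1$, we lose the conditions on $\varphi$. But $\varphi$ equals $B$ at the small roots and $\rho-A$ at the large roots, so it vanishes. Fibres of $y$ are treated in the same way.

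So near every $\mu_0$, the space $N(\mu)$ is the kernel of a matrix meromorphic in a root of a local coordinate. Therefore $N$ defines a meromorphic, hence rational, map from $\PP$ to a Grassmannian. A non-zero rational section of $N$ is a linear relation between the $f_i$. This proves the claim.

\smallskip
By \eqref{eq:dxdy} and condition (iv), we can write $(u/v)^n=X(x)/Y(y)$ for some $n\ge1$. Put
\[h=uX^{-1/n}=vY^{-1/n},\qquad\nabla f=h\,\frac{d}{d\lambda}\Big(\frac fh\Big).\]
The operator $\nabla$ has coefficients in $\C(E)$, and $u^{-1}\nabla u$ is an operator over $\C(x)$. So $\nabla$ preserves $V_x$: this is clear if $u=1$, and follows from \eqref{eq:trace} if $u=yP_y$. Similarly it preserves $V_y$, so it acts on $\mathcal F$. By the claim, the tuple $(x^py^q,A,B,\varphi,\psi)$ is annihilated by a non-zero polynomial in $\nabla$ over $\C(\lambda)$. Thus $A$ and $B$ are D-finite on every sheet of $E$. By interpolation so are the $A_i$ and $B_j$, and Lemma \ref{lem:fixed} completes the proof.
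\end{proof}

\section{Nature of the series in $t$}\label{sec:t}
\subsection{Small backward or small forward steps}
We use the closure of holonomic functions under products, coefficient extraction, positive parts and integration over a closed contour \cite{Lip,Zei}. The gluing below follows the method of \cite{FIM}. As in \cite[Section 5]{EP}, the gluing function comes from walks that start on an axis.

\begin{Theorem}\label{thm:holo}
If the orbit is finite and the model has small backward steps or small forward steps, then $\Cgf$ is holonomic.
\end{Theorem}
\begin{proof}
\textbf{Small backward steps.} Here $B=B(x)$ and $A=A(y)$, with $A(\infty)=0$. By \eqref{eq:phi}, $\varphi$ and $\psi$ have no negative exponents. Fix a generic $t\in(0,1)$. The region $\Omega=\{|x|,|y|\le1\}$ of $E$ is bounded by one copy of the circle $|x|=1$ and one copy of $|y|=1$. These are joined by a real arc, so $\Omega$ is connected. Attach the discs $|x|\ge1$ and $|y|\ge1$ of $\PP$ to obtain a compact Riemann surface $\Sigma$.

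For the starting point $(1,0)$, equations \eqref{eq:three} show that $W_1(x)=x-B(x)$, $\psi$ and $W_2(y)=A(y)$ glue to a function $W$ on $\Sigma$. It has a single simple pole, so it identifies $\Sigma$ with $\PP$. An invariant $\lambda$ defined over $k_0(t)$ is also meromorphic on $\Sigma$, so $\lambda=Q(W)$ for a rational function $Q$.

Let $k\subset\C$ be the algebraic closure of $k_0(t)$. The critical values of $Q$ lie in $\PP(k)$. By the Riemann existence theorem, $Q=Q_0\circ M$ with $Q_0$ defined over $k$ and $M$ a M\"obius map. Since $Q(0)$ and $Q(\infty)$ are the values of $\lambda$ at $y=\infty$ and $x=\infty$, they lie in $\PP(k)$, and we may take $M(W)=cW$. Comparing expansions at $x=\infty$, where $W\sim x$, gives $c\in k$. So $W_1$ and $W_2$ satisfy polynomial equations over $k_0(x,t)$ and $k_0(y,t)$. There are countably many such equations and uncountably many generic $t$. Hence $W_1(x;t)$ and $W_2(y;t)$ are algebraic functions of both their variables.

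For a general starting point, $B$ and $\varphi$ glue to a holomorphic function on the union of $\Omega$ and the first disc. Similarly $A$ and $\psi$ glue on the union of $\Omega$ and the second. Their sum on $\Omega$ is $x^py^q$. Cauchy's formula in the coordinate $W$ gives, for $|x|,|y|>1$,
\begin{equation}\label{eq:int}
A+B=\frac1{2\pi i}\oint_{|z|=1}z^pa(z)^q\left(\frac{W_1'(z)}{W_1(z)-W_2(y)}-\frac{W_1'(z)}{W_1(z)-W_1(x)}\right)dz,
\end{equation}
where $a(z)$ is the small root. The integrand is algebraic, so $\Cgf$ is holonomic by \eqref{eq:main}. Replacing $z^pa(z)^q$ by $wz/(1-wz)$ shows that the sum of the series $\Cgf$ over all starting points $(i,0)$, with weights $w^i$, is holonomic too.

\smallskip\noindent\textbf{Small forward steps.} The series $[y^0]\Cgf$ counts walks from $(p,q)$ to the points $(i,0)$. Reversing these walks and using the last statement, we see that it is holonomic. A walk ending in $j>0$ either stays in this half-plane, or enters it for the last time from height $0$. Hence $\Cgf_\uparrow=U_0+U_1\,[y^0]\Cgf$, where $U_0$ and $U_1$ count half-plane walks and are algebraic \cite{BF}. So $\Cgf_\uparrow$ is holonomic, and by symmetry so is $\Cgf_\rightarrow$. Finally $\Cgf=\Cgf_\uparrow+[y^{\le0}]\Cgf_\rightarrow$.
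\end{proof}

\subsection{A mixed model}
We need the Andr\'e--Chudnovsky--Katz theorem \cite[Section 3]{And}. It states that the minimal equation of a G-function has only regular singularities, with rational exponents. Here a G-function is a D-finite series with algebraic coefficients whose conjugates and common denominators grow at most exponentially.

\begin{Theorem}\label{thm:ex}
Let $P=U(x)+T(y)$ with $U=(1+x)^3/x^2$ and $T=(1+y)^5/y$, and let the walks start at $(1,0)$. Then $\Cgf$ is D-finite in $x$ and in $y$, but not in $t$.
\end{Theorem}
\begin{proof}
We keep the integer weights, so $P(1,1)=40$, and we put $s=1/t$. The model is mixed, $\lambda=U(x)=s-T(y)$ is an invariant, and $xP_x=xU'(x)$ splits. So Theorem \ref{thm:suff} gives the first claim. For the second, we compute the monodromy in $\lambda$ and show that continuation around $s=0$ changes it infinitely often.

\smallskip\noindent\textbf{Step 1: the monodromy in $\lambda$.}
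The roots $x_0,x_1,x_2$ of $U(x)=\lambda$ branch at the ends of the segment $I_1=[0,27/4]$, with a $3$-cycle at $0$ and a transposition at the other end. The roots $y_0,\dots,y_4$ of $T(y)=s-\lambda$ branch at the ends of $I_2=[s-5^5/4^4,s]$, with a $5$-cycle at $s$ and a transposition at the other end. For $|s|>40$ these segments lie in the disjoint discs $|\lambda|\le8$ and $|\lambda-s|\le32$. Outside the first disc only one root $x_0$ is large, and outside the second only one root $y_0$ is small.

Outside both discs, define
\[G=\frac{B(x_0)-x_0}{x_0U'(x_0)},\qquad g_{kl}=\frac{\varphi(x_k,y_l)-x_k}{x_kU'(x_k)}\quad(k=1,2),\qquad g_{0l}=-g_{1l}-g_{2l},\]
and put $z=G-g_{00}$. A loop that enters only the second disc fixes $G$ and permutes the index $l$. By \eqref{eq:three} and \eqref{eq:trace}, the triple $(G,g_{10},g_{20})$ lists the values of $-\psi/(xU')$ at the points $(x_k,y_0)$. For $l\ge1$, the triple $(g_{0l},g_{1l},g_{2l})$ lists the values of $-A/(xU')$ at the points $(x_k,y_l)$. So a loop that enters only the first disc permutes each triple. The counterpart of \eqref{eq:Phi} in the variable $y$ shows that $z\ne0$.

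Let $\mathcal W$ be the space of $3\times5$ matrices with zero row and column sums. Index their entries by $n\in\Z/15$, with $(k,l)=(n\bmod3,n\bmod5)$, and let $e_n$ be the orthogonal projection of the $n$th unit matrix onto $\mathcal W$. Write $[\gamma,c]$ for $\sum\gamma_{kl}g_{kl}+cz$. The loops above act on $\mathcal V=\mathcal W\oplus\C$ by
\begin{align*}
\pi[\gamma,c]&=[\pi\gamma,\ c+(\pi\gamma)_0-\gamma_0]&&\text{for }\pi\in\mathfrak S_3,\\
\pi[\gamma,c]&=[\pi\gamma+c(e_0-\pi e_0),\ c]&&\text{for }\pi\in\mathfrak S_5.
\end{align*}

\smallskip\noindent\textbf{Step 2: properties of $\mathcal V$.}
Let $\alpha$ and $\beta$ be a $3$-cycle and a $5$-cycle. After relabelling the non-zero indices, they shift $n$ by $10$ and by $6$.

First, $\alpha$ and $\beta$ act irreducibly. Averaging over the powers of $\alpha$ sends $[\gamma,c]$ to $[0,c-\gamma_0]$, and averaging over those of $\beta$ sends it to $c[e_0,1]$. If $c$ and $\gamma_0$ vanish on an invariant subspace, then $\alpha$ and $\beta$ act on it by shifts, so it is zero. Otherwise, since $(e_0)_0=8/15\ne1$, it contains both $[0,1]$ and $[e_0,1]$. It then contains every $[e_n,0]$. As $z\ne0$, it follows that the branches of $G$ span a space containing a copy of $\mathcal V$.

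Second, $\alpha\beta$ is not diagonalisable. Writing $R$ for the shift by $1$, we have
\[\alpha\beta[\gamma,c]=[R\gamma+c(e_{10}-e_1),\ \gamma_{14}-\gamma_9].\]
As $1+R$ is invertible, the eigenspace for $-1$ has dimension at most one. Direct substitution shows that it contains $[e_0-e_{10}+e_{11}-e_{12}+e_{13}-e_{14},1]$. It also shows that the linear form $c-\gamma_0+\gamma_1-\gamma_2+\dots+\gamma_9$ is a left eigenvector for $-1$, and that it vanishes on this vector. For a diagonalisable operator this would be impossible.

\smallskip\noindent\textbf{Step 3: continuation around $s=0$.}
Suppose that $\Cgf$ is D-finite in $t$. Letting $y\to\infty$ in an equation for $A+B$ shows that $B$ is D-finite in $t$. By induction, so is each of its coefficients in $1/x$. By Lemma \ref{lem:fixed}, $G$ then satisfies a linear equation in $\lambda$ and one in $s$, whose coefficients are polynomial in $\lambda$ and continue along all paths in $s$ avoiding a finite set. So $G$ can be continued along a general path in $s$, and its monodromy in $\lambda$ is carried along by the motion of the branch points.

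Fix a general base point $\lambda_0$ far down in the lower half-plane. Move $s$ from $i\infty$ to a point near $0$ within the upper half-plane. The segments $I_1$ and $I_2$ stay disjoint, so Step 1 still describes the monodromy. Now let $s$ circle the origin $N$ times, and call the resulting germ $G_N$. The span of its branches contains an irreducible representation $\mathcal V_N$. This agrees with $\mathcal V$ on loops outside a small disc containing $0$ and $s$. The loops $\alpha$ and $\beta$ around these two points are conjugated by $\Theta^N$, where $\Theta$ is the monodromy of the boundary of the disc. Note that $\Theta^{\pm1}$ is conjugate to $\alpha\beta$.

By the equation in $s$, the $G_N$ satisfy a linear recurrence in $N$ whose coefficients depend only on $\lambda$. Take one of minimal order. For general $x_0\in\Q(i)$ with $|x_0|>1$, the series $G$ is a G-function of $t$. So the characteristic roots are roots of unity for a dense set of $\lambda$ near $\lambda_0$. By the open mapping theorem they are constant. Hence the $G_N$ span a finite-dimensional space over $\C$, and so do all their branches in $\lambda$. That space has finitely many irreducible constituents, so $\mathcal V_N\cong\mathcal V_{N'}$ for some $N\ne N'$.

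The loops outside the small disc include those around the far ends of $I_1$ and $I_2$. These act by transpositions that move the index $0$, since a loop around a whole segment fixes $0$. They also include a loop around both segments. This is the product of $(1\,2)\in\mathfrak S_3$ and a $4$-cycle in $\mathfrak S_5$ fixing $0$, and each factor commutes with the other symmetric group. By conjugation, the outside loops generate both $\mathfrak S_3$ and $\mathfrak S_5$, so they act irreducibly. By Schur's lemma, the isomorphism $\mathcal V_N\cong\mathcal V_{N'}$ is a scalar. Then $\Theta^{N-N'}$ commutes with $\alpha$ and $\beta$, so it is a scalar too. This contradicts Step 2.
\end{proof}

\section{Conclusion and further questions}
For large steps, a finite orbit remains necessary for three-quadrant walks to be D-finite in the sense of Theorem \ref{thm:main}, but it is far from sufficient. Our first question concerns the two gaps in that theorem.
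\begin{Question}
Does Theorem \ref{thm:wall} hold when $K(x,y;t_c)$ has a repeated factor? Can a mixed model with infinite orbit be D-finite for an isolated starting point?
\end{Question}
In Theorem \ref{thm:ex} the monodromy in $\lambda$ is independent of $t$. So the equation in $x$ undergoes an isomonodromic deformation, as in the theory of Painlev\'e equations.
\begin{Question}
Is any mixed model holonomic? Are the mixed models of Theorem \ref{thm:main} all D-algebraic in $t$?
\end{Question}
Our proofs rely on $A+B$ converging throughout the region $|x|,|y|\ge1$, which has no counterpart in a convex cone. Table \ref{tab} shows that the answer there must be different.
\begin{Question}
Which models with arbitrary steps are D-finite in the quadrant?
\end{Question}

\appendix
\section{Invariant differential forms and finite orbits}\label{app}
We use two classical results. By Jouanolou's theorem \cite{Jou}, a rational $1$-form on a smooth projective surface with infinitely many irreducible algebraic integral curves has a non-constant rational first integral. By a theorem of Weierstrass \cite{Phr}, an analytic germ $f$ such that $f(\zeta)$, $f(\zeta')$ and $f(\zeta+\zeta')$ are algebraically dependent is algebraic over a field $F_\Lambda$. Here $\Lambda\subset\C$ is a discrete subgroup, and $F_\Lambda$ is $\C(\zeta)$ if $\Lambda=0$, is $\C(e^{2\pi i\zeta/\omega})$ if $\Lambda=\omega\Z$, and is the field of elliptic functions if $\Lambda$ is a lattice. Step 1 below is a form of a known dichotomy for autonomous differential equations \cite{HI,NPT}.

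\begin{Theorem}\label{thm:app}
Assume that the model is skip-free and has a step that is not small. If $dx/dy$ splits, then the orbit is finite.
\end{Theorem}
\begin{proof}
Fix a generic $t$ and suppose that the orbit is infinite, so $\C(x)\cap\C(y)=\C$. By assumption there is a non-zero, possibly multivalued form
\[\varpi=X(x)^{1/N}dx=Y(y)^{1/N}dy.\]
Let $\zeta$ be a local primitive of $\varpi$.

\smallskip\noindent\textbf{Step 1: $x$ is algebraic over some $F_\Lambda$.}
Let $\hat E$ be a finite cover of $E$ on which $\varpi$ is single-valued. Each element of the orbit preserves $\varpi^N$. So for some root of unity $\epsilon$, the form $\epsilon\varpi(z)-\varpi(z')$ has infinitely many algebraic integral curves on $\hat E\times\hat E$. A rational first integral is locally of the form $f(\epsilon\zeta(z)-\zeta(z'))$. Normalise the two primitives to vanish at a general base point. Then $f(\epsilon\zeta(z))$ and $f(-\zeta(z'))$ are non-constant rational functions of $z$ and $z'$. So Weierstrass's theorem applies to $f$, and the statement follows. In particular, all elements of $F_\Lambda$ are algebraic functions of $x$, and of $y$.

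\smallskip\noindent\textbf{Step 2: the monodromy of $\zeta$.}
Loops in the $x$-line act by maps $\zeta\mapsto\epsilon\zeta+c$ with $\epsilon^N=1$. These form a finitely generated group $\Gamma_x$, and we define $\Gamma_y$ similarly. Elements of $F_\Lambda$ have finitely many branches, so the translations in $\Gamma_x$ lie in $\Q\Lambda$. For $f\in F_\Lambda$, the function $f(\epsilon\zeta+c)$ is algebraic over $F_\Lambda$, so it has finitely many translates under $\Lambda$. Hence $\epsilon\Q\Lambda=\Q\Lambda$.

Thus $\Gamma_x$ acts on the $\Q$-vector space $\C/\Q\Lambda$ through a finite group, and has a fixed point. The same holds for $\Gamma_y$. An element with $\epsilon\ne1$ has only one fixed point, because $(1-\epsilon)^{-1}\in\Q[\epsilon]$.

\smallskip\noindent\textbf{Step 3: there is a common fixed point.}
If $\varpi$ is not single-valued on $E$, then a loop in $E$ gives an element of $\Gamma_x\cap\Gamma_y$ with $\epsilon\ne1$, and the fixed points coincide.

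Otherwise $\varpi=g\,dx$ with $g\in\C(E)$. Since there is no non-constant invariant, a form with the defining property of $\varpi$ is unique up to a scalar. Applying this to its conjugates under $\mathrm{Aut}(\C/k_0(t))$, we may assume that $g$ is defined over $k_0(t)$. By symmetry we may also assume that $K$ has at least three roots $y_i$. The ratios $g(x,y_i)/g(x,y_j)$ are roots of unity, so by $2$-transitivity (Lemma \ref{lem:conn}) they take a single value $\eta$ for all $i\ne j$. Using three roots gives $\eta^2=\eta$. Hence $g\in\C(x)$, and $\Gamma_x$ acts trivially on $\C/\Q\Lambda$.

\smallskip
Now translate $\zeta$ so that the common fixed point is $0$. Then every $c$ lies in $\Q\Lambda$. Let $\mu$ be the finite group generated by the numbers $\epsilon$. The $\mu$-multiples of $\Lambda$ and of the constants $c$ of finitely many generators span a finitely generated subgroup $\Lambda'$ of $\Q\Lambda$, which is discrete. Choose a non-constant $f\in F_{\Lambda'}$ fixed by $\mu$. Then $f(\zeta)$ is algebraic and has no monodromy, both as a function of $x$ and as a function of $y$. It is a non-constant invariant, a contradiction.
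\end{proof}

\end{document}
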